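\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Self-similarity and invariant curves for cone exchanges]{Self-similarity and non-rectifiable invariant curves for Translated Cone Exchange Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all translated cone exchange transformations whose first return map to the middle cone is self-similar at the origin. Outside a degenerate case, the translation parameter $\lambda$ must be a quadratic irrational and $\eta$ must lie in $\Q(\lambda)$, and these conditions suffice. We then renormalize along curves that lie above the real line. For a dense set of angles, almost every $\lambda$ and non-degenerate $\eta\in\Z+\lambda\Z$, this shows that every neighbourhood of the origin contains infinitely many invariant layers and uncountably many nowhere rectifiable embeddings of minimal interval exchange transformations. We also construct such embeddings for the golden mean parameters of Peres and Rodrigues.
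\end{abstract}
\maketitle

\section{Introduction}

Renormalization is one of the few sources of rigorous information on the fine structure of a planar piecewise isometry (PWI). The schemes of Adler, Kitchens and Tresser \cite{AKT} and of Lowenstein and Vivaldi \cite{LV} need rotation angles in $\pi\Q$. Translated cone exchange transformations (TCEs), which go back to Ashwin, Goetz, Peres and Rodrigues \cite{AGPR}, can be renormalized for arbitrary angles. They depend on two translation parameters $\lambda$ and $\eta$. With $\Phi=(\sqrt5-1)/2$, Peres and Rodrigues \cite{PR1} proved that a first return map is self-similar with factor $\Phi^2$ when
\begin{equation}\label{golden}
\lambda=1/(k+\Phi),\qquad \eta=1-k\lambda,\qquad k=1,2,\dots
\end{equation}
Cockram, Ashwin and Rodrigues \cite{CAR1} extended this to a renormalization by the Gauss map, for irrational $\lambda\in(0,1)$ and $\eta=p-q\lambda\in(-\lambda,1)$ with $p,q$ positive integers.

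A main motivation for this work is the numerical observation in \cite{AGPR} that non-smooth invariant curves, carrying interval exchanges, accumulate on the real line. Theorem B of \cite{PR1} derives infinitely many invariant regions from the assumption that one suitable invariant curve exists, and leaves existence open. In \cite{PR2}, almost every interval exchange of genus at least two is embedded non-trivially and isometrically into some PWI; there the interval exchange is prescribed, rather than the PWI. Polygonal invariant curves were found by Ashwin and Goetz \cite{AG} for a related map, and by Cockram, Ashwin and Rodrigues \cite{CAR2} for TCEs exchanging two equal cones. The latter construction gives finitely many curves for each $\lambda$ close to $1$.

In this paper we settle the self-similarity problem for all TCEs, and we prove that the non-smooth curves exist for a dense set of parameters. We begin with the definitions.

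Let $d\ge2$, $\tau\in S(d)$ and $\alpha\in\R_+^d$, and put $|\alpha|=\sum_j\alpha_j$. The \emph{interval exchange transformation} (IET) $f_{\alpha,\tau}$ cuts $[0,|\alpha|)$ into left-closed intervals of lengths $\alpha_1,\dots,\alpha_d$ and translates the $j$-th one by
\[
\theta_j=\sum_{\tau(k)<\tau(j)}\alpha_k-\sum_{k<j}\alpha_k .
\]
The permutation $\tau$ is \emph{irreducible} if it preserves no set $\{1,\dots,k\}$ with $k<d$.

Let $\mathbb A=\{\alpha\in\R^d_+:|\alpha|<\pi\}$. For $\alpha\in\mathbb A$ put $\beta=(\pi-|\alpha|)/2$, and divide the open upper half plane $\HH$, counterclockwise, into cones $P_0,\dots,P_{d+1}$ with vertex $0$ and angles $\beta,\alpha_1,\dots,\alpha_d,\beta$. A ray between two cones belongs to the cone on its right. (This differs from \cite{PR1} on the single ray $\arg z=\beta$. It makes our conjugacies hold at every point, and it plays no role in Theorem \ref{A}.) On the \emph{middle cone} $P_c=P_1\cup\dots\cup P_d$ define $E(z)=e^{i\theta_j}z$ for $z\in P_j$. Given an irrational $\lambda>0$ and any $\eta\in\R$, the TCE is
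\[
F(z)=\begin{cases} z-1,& z\in P_0,\\ E(z)-\eta,& z\in P_c,\\ z+\lambda,& z\in P_{d+1}.\end{cases}
\]
Its first return map to $P_c$ is denoted by $R=R_{\lambda,\eta}$.

Put $M_\lambda=\Z+\lambda\Z$. We call $(\lambda,\eta)$ \emph{degenerate} if $\eta=q\lambda-p$ with integers $p,q\ge0$. In that case $R=E$ near the origin (Lemma \ref{return}), so $R$ commutes there with every scaling. Our first theorem classifies the remaining germs up to scaling.

\begin{main}\label{A}
Let $\alpha\in\mathbb A$ and $\tau\in S(d)$, and let $(\lambda,\eta)$, $(\tilde\lambda,\tilde\eta)$ be non-degenerate.

i) Given $s>0$, we have $R_{\tilde\lambda,\tilde\eta}(sz)=sR_{\lambda,\eta}(z)$ for all $z\in P_c$ near the origin if and only if
\begin{equation}\label{criterion}
s\binom{\lambda}{1}=g\binom{\tilde\lambda}{1}\ \text{ for some } g\in SL_2(\Z),\qquad\text{and}\qquad s\eta-\tilde\eta\in M_{\tilde\lambda}.
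\end{equation}

ii) There is a positive $s\ne1$ with $R(sz)=sR(z)$ near the origin if and only if $\lambda$ is a quadratic irrational and $\eta\in\Q(\lambda)$. The scaling factors then form an infinite cyclic group. It consists of the positive $s\in\Q(\lambda)$ of norm $1$ with $sM_\lambda=M_\lambda$ and $(s-1)\eta\in M_\lambda$.
\end{main}

For the parameters \eqref{golden} this group is generated by $\Phi^2$, which recovers \cite[Theorem A]{PR1} and shows that its factor is optimal. For $(\lambda,\eta)=(\Phi,1/2)$ it is generated by $\Phi^6$. If $\lambda<1$, $\tilde\lambda$ is its second Gauss iterate and $1/s=1-\lfloor1/\lambda\rfloor\lambda$, then i) gives the renormalization of \cite{CAR1}, as a statement on germs, for every non-degenerate $\eta$. A criterion in terms of a quadratic field was obtained for a different family in \cite{LV}.

We turn to invariant curves. An \emph{invariant arc} is an injective continuous map $\gamma:[0,1]\to\HH$, joining the left side of $P_c$ to its right side through its interior, such that $R\circ\gamma=\gamma\circ f$ on $[0,1)$ for some IET $f$. This is a continuous embedding in the sense of \cite{AGPR,PR1}. We call it \emph{wild} if $f$ is minimal and every subarc of $\gamma$ has infinite length. A wild arc contains no segment and no circular arc, so it is a non-trivial embedding.

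We say that $R$ is \emph{layered} if there are disjoint polygonal invariant arcs shrinking to the origin such that each region between two consecutive arcs is forward invariant under $R$, and has a forward $F$-orbit that is bounded and bounded away from the real line. This contains the conclusions of \cite[Theorem B]{PR1}.

If $\alpha=\delta(n_1,\dots,n_d)$ with positive integers $n_j$, then $P_c$ splits into $n=\sum n_j$ \emph{cells} of angle $\delta$, which $E$ permutes. We call $\alpha$ \emph{cyclic} if this permutation is an $n$-cycle for some such $\delta$. For $\tau=(12)$ this just means $\alpha_1/\alpha_2\in\Q$. No condition is imposed on $\delta/\pi$.

\begin{main}\label{B}
Let $\tau\in S(d)$ be irreducible. Cyclic vectors are dense in $\mathbb A$. For every cyclic $\alpha$ there are an integer $K$ and a residual set $\mathcal L\subset\R_+$ of full measure such that, for all non-degenerate $(\lambda,\eta)$ with $\eta\in M_\lambda$:

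i) If $\lambda$ has infinitely many partial quotients $\ge K$, then $R$ is layered.

ii) If $\lambda\in\mathcal L$, then $R$ is layered and every neighbourhood of the origin contains uncountably many wild invariant arcs.
\end{main}

The parameters \eqref{golden} have no large partial quotients beyond the first, and they need a separate construction.

\begin{main}\label{C}
Let $\tau=(12)$ and $\alpha=(\delta,2\delta)$ with $0<\delta<\pi/7$. Let $(\lambda,\eta)$ be non-degenerate, with $\eta\in M_\lambda$ and all but finitely many partial quotients of $\lambda$ equal to $1$, as in \eqref{golden}. Then $R$ is layered. For almost every $\delta$, every neighbourhood of the origin contains uncountably many wild invariant arcs.
\end{main}

When $\eta=1-\lambda$, the wild arcs of both theorems extend to embeddings of minimal $(d+2)$-IETs into $F$ itself, accumulating on the segment $[-1,\lambda]$. For $d=2$ and our parameters, this proves the picture suggested in \cite{AGPR}. We prove nothing about invariant curves when the $\alpha_j$ are incommensurable.

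Section 2 reduces $R$ to a hitting problem on the real line. Section 3 rewrites the invariance of a curve as an equation between words. Section 4 gives two substitutions that preserve this equation, and Section 5 passes to limits of the resulting polygons. Theorem \ref{A} is proved in Section 6, and Theorems \ref{B} and \ref{C} in Section 7.

\section{The first return map to $P_c$}

In this section we describe $R$ by means of one orbit on the real line. Set
\[
x_0=-\eta,\qquad x_{k+1}=\begin{cases}x_k+\lambda,&x_k<0,\\ x_k-1,&x_k\ge0.\end{cases}
\]
From some index $k_0$ on, this sequence lies in $I=[-1,\lambda)$. There it is an orbit of an irrational rotation, so it is dense in $I$.

For $z\in P_c$ let $J(z)=\{x\in\R:E(z)+x\in P_c\}$. The map $J$ is a bijection from $P_c$ onto the set of intervals $[-u,v)$ with $u\ge0$, $v>0$. It satisfies $J(sz)=sJ(z)$, and the length of $J(z)$ is comparable to $|z|$. For such an interval $J$, let $\psi(J)$ be the first term of $(x_k)$ that lies in $J$. The formula in the next lemma is essentially contained in \cite[Section 3]{CAR1}.

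\begin{lemma}\label{return}
We have $R(z)=E(z)+\psi(J(z))$. Some $x_k$ vanishes if and only if $(\lambda,\eta)$ is degenerate, and then $R=E$ near the origin.
\end{lemma}

\begin{proof}
We have $F(z)=E(z)+x_0$. Suppose $x_k\notin J(z)$. Since $0\in J(z)$, the point $E(z)+x_k$ lies in $P_0$ if $x_k>0$ and in $P_{d+1}$ if $x_k<0$. So $F$ maps it to $E(z)+x_{k+1}$, and the formula follows.

If $x_k=0$, then clearly $(\lambda,\eta)$ is degenerate. Conversely, let $x_k=p-q\lambda\neq0$ with $p,q\ge0$. Then $x_{k+1}$ has the same form, with $p+q$ lowered by one, so the sequence reaches $0$. For small $z$ the earlier terms lie outside $J(z)$.
\end{proof}

For the rest of the section $(\lambda,\eta)$ is non-degenerate. On $X=-\eta+M_\lambda$ define $t(-\eta+q\lambda-p)=p+q$, so that $t(x_k)=k$. The set $\Lambda=\{(x,t(x)):x\in X\}$ is a translate of the lattice with basis $(\lambda,1)$, $(1,-1)$.

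\begin{lemma}\label{terms}
Every $x\in X\cap I$ with $t(x)\ge k_0$ is a term of $(x_k)$. As $x\to0$ in $X\setminus\{0\}$ we have $|t(x)|\to\infty$. A sufficiently small $x\in X\setminus\{0\}$ is a term if and only if $t(x)>0$.
\end{lemma}

\begin{proof}
The level sets of $t$ are cosets of $(1+\lambda)\Z$, so each has exactly one point in $I$. This gives the first two statements, and they imply the third.
\end{proof}

The next lemma shows that the germ of $\psi$ determines $M_\lambda$.

\begin{lemma}\label{generate}
For every $\epsilon>0$, the differences of the values $\psi(J)$, $J\subset(-\epsilon,\epsilon)$, generate the group $M_\lambda$.
\end{lemma}

\begin{proof}
Let $x^-<0<x^+$ be the neighbours of $0$ among $x_0,\dots,x_N$. Take $N$ so large that they lie in $(-\epsilon,\epsilon)\cap I$ and have indices at least $k_0$. Let $x^*$ be the first term in $(x^-,x^+)$. If $x$ is one of these three terms, no earlier term lies between $0$ and $x$. Hence $x=\psi(J)$ whenever $J$ is a small enough neighbourhood of the closed interval between $0$ and $x$.

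The three corresponding points of $\Lambda$ span a non-degenerate triangle, since $x^-<x^*<x^+$ and $t(x^*)>t(x^\pm)$. Any other point of $\Lambda$ in the closed triangle has $x^-<x<x^+$ and $k_0\le t(x)<t(x^*)$. By Lemma \ref{terms} this contradicts the choice of $x^*$. By Pick's theorem two sides of the triangle form a lattice basis, so $x^*-x^-$ and $x^*-x^+$ generate $M_\lambda$.
\end{proof}

\section{Chains}

In this section we encode an invariant curve by a word equation.

A \emph{framed path} is a continuous map $\gamma:[0,T]\to\C$, $T\ge0$, with a unit vector, its \emph{frame}, attached to each end. Its \emph{duration} is $|\gamma|=T$. We identify framed paths that differ by an orientation preserving isometry. To form the product $\gamma\gamma'$, move $\gamma'$ so that its initial point and frame agree with the terminal point and frame of $\gamma$, and concatenate. This product is associative. A word is placed in the plane by choosing its initial point and frame.

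Assume $\alpha\in\delta\Z^d$. Let $e_0=e^{i(\pi-\beta)},e_1,\dots,e_n=e^{i\beta}$ be unit vectors whose rays divide $P_c$, from left to right, into cones $C_0,\dots,C_{n-1}$. We require that $C_j$ lie in one of the $P_k$ and have angle $\nu_j\delta$ with $\nu_j\in\Z$. Unless stated otherwise, the $C_j$ are the cells. Let $\sigma(j)\in\{0,\dots,n-1\}$ be the position of $E(C_j)$ among the image cones, counted from the left. Let $\Delta[x,y]\subset\HH$ be the open isosceles triangle with base $[x,y]$ and base angles $\beta$. Its left side is parallel to $e_n$ and its right side to $e_0$.

A \emph{chain} of \emph{size} $(a,b)\in\R_+^2$ and \emph{radius} $\rho>0$ consists of framed paths $V,A_0,\dots,A_{n-1},U$ with the three properties below, where
\[
A=A_0\cdots A_{n-1},\qquad A'_j=A_{\sigma^{-1}(j)},\qquad A'=A'_0\cdots A'_{n-1},\qquad B=VAU.
\]
\begin{itemize}
\item[(C1)] $V$ runs from $-b+\rho e_n$ to $\rho e_0$, $A_j$ from $\rho e_j$ to $\rho e_{j+1}$, and $U$ from $\rho e_n$ to $a+\rho e_0$. The frame at an endpoint written $x+\rho e_j$ is $e_j$. There is $h$ such that $|A_j|=\nu_jh$ for all $j$.
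\item[(C2)] $VAU=UA'V$.
\item[(C3)] The paths $V$, $A_j$, $U$ are injective and, apart from their endpoints, lie in $\Delta[-b,0]$, $\operatorname{int}C_j$, $\Delta[0,a]$ respectively. All of $A$ lies in $\Delta[-b,a]$.
\end{itemize}
It follows that $B$ is injective and lies in $\Delta[-b,a]$ apart from its endpoints. We call $(|U|,|V|,h)$ the \emph{duration vector}. The chain is \emph{wild} if the entries of this vector are linearly independent over $\Q$ and every subarc of $B$ has infinite length.

We also use a limiting case, the \emph{flat chain} of size $(a,b)$. It has $\rho=h=0$, and $V=[-b,0]$ and $U=[0,a]$ are traversed at unit speed. It satisfies (C1) and (C2), and here we allow $b=0$. The word ``chain'' on its own excludes this case.

\begin{lemma}\label{dynamics}
Let $\eta=1-\lambda$ and consider a chain of size $(\lambda,1)$.

i) There is a $(d+2)$-IET $f$ with $F\circ B=B\circ f$. After a linear change of time, $A$ is an invariant arc for $R$. If the chain is wild, then $f$ is minimal and $A$ is wild.

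ii) Let $\Omega$ be the Jordan domain enclosed by $B$, the base $[-1,\lambda]$ and two segments of the sides of $\Delta[-1,\lambda]$, together with the open left segment. Then $F$ maps $\Omega$ bijectively onto itself.
\end{lemma}

\begin{proof}
Place both sides of (C2) at the point $-1+\rho e_n$ with frame $e_n$. By (C1), the factors on the right side are then $U-1$, the paths $E(A_j)+\lambda-1$, and $V+\lambda$. By (C3) these are the images under $F$ of the factors on the left side, taken without terminal points. So $F\circ B=B\circ f$, where $f$ rearranges the time intervals of the factors. The $A_j$ in a common cone $P_k$ move together, so $f$ exchanges $d+2$ intervals. The first return map of $f$ to the time interval of $A$ is an IET, minimal if $f$ is, and $A$ conjugates it to $R$.

The permutation of $f$ sends the first interval to the last place, so it is irreducible. The interior endpoints of the intervals lie in $|V|+h\Z$. Modulo $h\Z$, the translations of $f$ are $|U|$, $|U|-|V|$ and $-|V|$. For a wild chain, therefore, no positive iterate of $f$ maps an interior endpoint to an interior endpoint. By Keane's theorem \cite{Ke}, an irreducible IET with this property is minimal. This proves i).

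The segments from $0$ to $\rho e_j$ are crosscuts of $\Omega$. They divide it into the regions under $V$, $A_j$ and $U$, each containing its left side. The map $F$ carries these isometrically onto the regions under the factors of $UA'V$. Those are the pieces into which $\Omega$ is divided by the segments from $\lambda-1$ to the junctions of $UA'V$. This proves ii).
\end{proof}

The following \emph{Euclid steps} undo a form of Rauzy--Veech induction (see \cite{AGPR} for induction on embedded IETs).

\begin{lemma}\label{euclid}
Take a chain, or a flat chain, of size $(a,b)$. Replacing $V$ by $B$ gives one of size $(a,a+b)$, and replacing $U$ by $B$ gives one of size $(a+b,b)$. Neither step changes $A$ or the set of heights of points of $B$.
\end{lemma}

\begin{proof}
For (C2), note that $BAU=UA'VAU=UA'B$ and $VAB=VAUA'V=BA'V$. The new factor is a horizontal translate of $B$, which crosses a triangle of base $a+b$. This gives (C1), (C3) and the last statement.
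\end{proof}

For irrational $a/b$, the \emph{Euclid sequence} $(a_k,b_k)$ starts at $(a,b)$ and repeatedly subtracts the smaller entry from the larger. It tends to $(0,0)$. By Lemma \ref{euclid}, a chain of size $(a_k,b_k)$ gives one of size $(a,b)$. Write $a/b=[q_0;q_1,q_2,\dots]$ and $\xi_r=[q_r;q_{r+1},\dots]$. One step before the end of each run of subtractions, the Euclid sequence passes through a pair
\begin{equation}\label{pairs}
\ell_r(\xi_r+1,\xi_r)\quad(r\ge3\text{ odd}),\qquad \ell_r(\xi_r,\xi_r+1)\quad(r\ge2\text{ even}),
\end{equation}
where $\ell_r\to0$.

\section{Two substitutions}

Euclid steps keep flat chains flat. In this section we give two substitutions that lift a chain away from the real line.

First let $\alpha$ be cyclic. Put $\zeta=e^{-i\delta}$, so that $e_j=\zeta^je_0$, and
\[
\kappa=\frac{\sin(n\delta/2)}{2\sin^2(\delta/2)},\qquad c=\frac{\sin^2(n\delta/2)}{\sin^2(\delta/2)}<n^2 .
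\]
Since $e_0=ie^{in\delta/2}$, summing a geometric series gives
\begin{equation}\label{geom}
\sum_{k=0}^{n-1}\zeta^{-k}=\kappa(e_1-e_0),\qquad \kappa(e_n-e_0)=c .
\end{equation}
Given a chain or a flat chain, define
\[
X_j=A_j\cdots A_{n-1}\,B\,A'_0\cdots A'_{j-1}\qquad(0\le j\le n),
\]
so that $X_0=AB$ and $X_n=BA'$. Write $j_r=\sigma^{-r}(j)$. The \emph{twist} with parameter $m$ is
\begin{equation}\label{twistdef}
\hat A_j=X_{j_0}X_{j_1}\cdots X_{j_{n-1}}A_j,\qquad \hat V=V(AB)^m,\qquad \hat U=V(AB)^{m+1}.
\end{equation}
For $n=2$, the twist of a flat chain is, up to reflection and scale, the first ``stepped cap'' of \cite{CAR2}. The way in which the polygon closes up also recalls the necklaces of quasi-rational outer billiards \cite{GS}. What matters below is that \eqref{twistdef} applies to arbitrary chains, so that it can be iterated.

\begin{theorem}\label{twist}
There is $m_0=m_0(n,\delta)\ge1$ with the following property. Take a chain, or a flat chain, of size $(a,b)$ and radius $\rho$, and put $\ell=a+b$. For $m\ge m_0$ its twist is a chain, with size and radius
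\[
\hat b=b+(m+c)\ell,\qquad \hat a=\hat b+\ell,\qquad \hat\rho=\rho+\kappa\ell .
\]
The duration vector is multiplied by an invertible integer matrix.
\end{theorem}

\begin{proof}
We begin with (C2). For $j<n$ put $Y_j=A_{j+1}\cdots A_{n-1}BA'_0\cdots A'_{j-1}$. Then $X_j=A_jY_j$ and $X_{j+1}=Y_jA_{j_1}$. Since $j_n=j$,
\begin{equation}\label{second}
\hat A_j=A_{j_0}Y_{j_0}\cdots A_{j_{n-1}}Y_{j_{n-1}}A_j=A_jX_{j_0+1}\cdots X_{j_{n-1}+1},
\end{equation}
and
\[
X_j\hat A_{j_1}=X_{j_0}\cdots X_{j_{n-1}}A_jY_jA_{j_1}=\hat A_jX_{j+1}.
\]
Applying the last identity for $j=0,\dots,n-1$ gives $AB\hat A'=\hat ABA'$. Also $BA'V=VAB$, so $BA'\hat V=\hat U$. Therefore
\[
\hat U\hat A'\hat V=\hat VAB\hat A'\hat V=\hat V\hat ABA'\hat V=\hat V\hat A\hat U .
\]

Next we locate $X_k$. Placed at $\rho e_k$ with frame $e_k$, it ends at $\ell+\rho e_k$ with frame $e_k$. We claim that it is injective and that, apart from its endpoints, it lies strictly between the lines $\R e_k$ and $\ell+\R e_k$. For a flat chain it is the segment $[0,\ell]$. Otherwise it is a subpath of $ABA'$, whose three factors lie in
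\[
\overline{P_c}\cap\Delta[-b,a],\qquad \Delta[0,\ell],\qquad (\ell+\overline{P_c})\cap\Delta[b,\ell+b],
\]
if we omit the endpoints of $B$. (The last inclusion comes from the position of $A'$ in $B=UA'V$.) These three sets are disjoint, so $ABA'$ is injective. The first set lies to the left of $\ell+\R e_k$, the third to the right of $\R e_k$, and the second between the two lines. Finally, $X_k$ uses only the cells to the right of $e_k$ at the vertex $0$, and only those to the left of $e_k$ at the vertex $\ell$. This proves the claim.

Now place $\hat A_j$ at $\hat\rho e_j$ with frame $e_j$. Its factor $X_k$ is rotated by $\zeta^{j-k}$. As $\sigma$ is an $n$-cycle, each $k<n$ occurs exactly once. By \eqref{geom} the total displacement is
\[
\ell\zeta^j\sum_{k=0}^{n-1}\zeta^{-k}+\rho(e_{j+1}-e_j)=\hat\rho(e_{j+1}-e_j).
\]
So $\hat A_j$ ends at $\hat\rho e_{j+1}$, with frame $e_{j+1}$. By the claim, the factors $X_{j_r}$ cross consecutive strips parallel to $e_j$ from left to right, and the final factor $A_j$ lies to the right of all these strips. Hence $\hat A_j$ is injective, and after its initial point it lies strictly to the right of $\R e_j$. The same argument applied to \eqref{second} shows that before its terminal point it lies strictly to the left of $\R e_{j+1}$. Thus it lies in $\operatorname{int}C_j$ apart from its endpoints.

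Apply Lemma \ref{euclid} once to replace $U$, and then $m$ times to replace $V$. The resulting left factor is $\hat V$. So $\hat V$ is injective and crosses a translate of $\Delta[0,b+m\ell]$, or is its base in the flat case. When $\hat V$ starts at $-\hat b+\hat\rho e_n$, this triangle has base vertices $-\hat b+\kappa\ell e_n$ and $\kappa\ell e_0$, by \eqref{geom}. It is therefore the top part of $\Delta[-\hat b,0]$, and $\hat V$ ends at $\hat\rho e_0$. The same argument applies to $\hat U$.

The radius $\hat\rho$ and the diameters of $B$ and the $A_j$ are $O(\ell)$, with constants depending only on $n$ and $\delta$. Hence $\hat A$ lies in $\HH$ within distance $O(\ell)$ of the origin, and so in $\Delta[-\hat b,\hat a]$ once $m\ge m_0(n,\delta)$.

Finally, every $X_k$ has duration $T=|U|+|V|+2nh$. Thus all $\hat A_j$ have duration $\hat h=h+nT$, while $|\hat V|=|V|+mT$ and $|\hat U|=|\hat V|+T$. These equations determine $T$, $h$, $|V|$ and $|U|$ in turn.
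\end{proof}

Fix an integer $K\ge m_0+c$.

\begin{corollary}\label{polygon}
For $\xi\ge K$ and $\ell>0$ there are polygonal chains of sizes $\ell(\xi+1,\xi)$ and $\ell(\xi,\xi+1)$.
\end{corollary}

\begin{proof}
For the first size, take $m=\lfloor\xi-c\rfloor$ and twist the flat chain with $b=(\xi-c-m)\ell$ and $a=\ell-b$. For the second, do the same for the conjugate of $E$ by $z\mapsto-\bar z$, which also permutes the cells cyclically. Then reflect and reverse time.
\end{proof}

Our second substitution changes the angles. Let $\tau=(12)$ and $0<\delta<\pi/7$, and start from a chain, or a flat chain, for the cyclic vector $(4\delta,\delta)$. Put $S=A_0$ and $Q=A_1A_2A_3A_4$, so that $B=VSQU=UQSV$. With $G=QUQ$, define
\begin{equation}\label{golddef}
\hat A_0=SG\,BQB\,GS,\qquad \hat A_1=GVG,\qquad \hat V=VGSGV,\qquad \hat U=\hat V\hat A_0GV.
\end{equation}

\begin{theorem}\label{gold}
Given $a,b>0$, there is $\epsilon>0$ with the following property. Apply \eqref{golddef} to the flat chain of size $(a,b)$, or to a chain of that size with $\max\Im B<\epsilon$. The result is a chain for $\alpha=(\delta,2\delta)$, with $C_0=P_2$ and $C_1=P_1$. Writing $y=2\cos\delta$, its size and radius are given by
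\begin{gather*}
\hat b=(2y^2+y-2)a+(2y+1)b,\qquad \hat a-\hat b=(y^2+y-1)a+(y+1)b,\\
\hat\rho=\rho+\rho_0,\qquad \rho_0=\frac{ay+b}{2\sin(\delta/2)}.
\end{gather*}
The duration vector is multiplied by an invertible integer matrix.
\end{theorem}

\begin{proof}
We have $GSV=QB$ and $VSG=BQ$. Hence
\[
\hat A_0\,VGS=SG\,BQBQB\,GS=SGV\,\hat A_0 ,
\]
and (C2) follows:
\[
\hat U\hat A_1\hat A_0\hat V=\hat V\hat A_0\,(GVG)\,VG\,(\hat A_0VGS)\,GV=\hat V\hat A_0\hat A_1\,(VGSGV)\,\hat A_0GV=\hat V\hat A_0\hat A_1\hat U.
\]
From $|G|=|U|+8h$ and $|B|=|U|+|V|+5h$ we get $|\hat A_1|=\hat h$ and $|\hat A_0|=2\hat h$, where
\[
\hat h=2|G|+|V|,\qquad |\hat U|-|\hat V|-2\hat h=|G|+|V|,\qquad |\hat V|=2|G|+2|V|+h .
\]
These equations determine $|G|$, $|V|$, $h$ and $|U|$.

We now check the geometry for the flat chain. Say that the frame $i\zeta^j$ has index $j$. The sides of $C_0$ and $C_1$ have indices $-\frac32,\frac12,\frac32$. The factors $S$ and $Q$ raise the index by $1$ and $4$. A factor $U$, $V$ or $B$ entered with index $j$ is an edge of direction $\zeta^{j-5/2}$, and it lowers the index by $5$. This gives the following table.
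\[
\begin{array}{c|c|l}
\text{path}&\text{indices}&\text{edges}\\ \hline
\hat V&3/2\to-3/2& b\zeta^{-1},\ a\zeta^{-2},\ a\zeta^{2},\ b\zeta\\
\hat A_0&-3/2\to1/2& a\zeta,\ a+b,\ (a+b)\zeta^{-1},\ a\zeta^{-2}\\
\hat A_1&1/2\to3/2& a\zeta^{2},\ b\zeta,\ a\\
\hat U&3/2\to-3/2& \text{those of }\hat V,\ \text{those of }\hat A_0,\ a\zeta^2,\ b\zeta
\end{array}
\]
The displacements of $\hat A_0$ and $\hat A_1$ are $(1+\zeta^{-1})(ay+b)$ and $\zeta(ay+b)$. Since $i\zeta^{k+1/2}-i\zeta^{k-1/2}=2\sin(\delta/2)\zeta^k$, these are the chords required by (C1) for the radius $\rho_0$. The displacements of $\hat V\hat A_0\hat A_1$ and $\hat A_0GV$ are the real numbers $\hat b$ and $\hat a-\hat b$ of the statement. This proves (C1).

Every edge has direction $\zeta^k$ with $|k|\le2$. For $|j|\le\frac32$ we have $|k-j|\delta<\pi/2$, so the polygon $\hat B$ moves strictly from left to right across the lines of index $j$. Hence it is injective, and it meets each line bounding a cone or triangle of (C3), other than $\R$, only at the corresponding junction or endpoint. In particular $\hat A_j$ lies in $\overline{C_j}\setminus\{0\}$. The path $\hat V$ first rises and then descends. The path $\hat U$ consists of horizontal translates of $\hat V$ and of an initial part of $\hat A$. So $\hat B\subset\HH$, and (C3) follows.

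Finally take a chain of radius $\rho$. Every junction is obtained from the corresponding junction in the flat case by adding $\rho$ times its frame. So each factor $U,V,B,S,Q$ of $\hat B$ is placed by the same isometry as in the flat case, and (C1) holds with radius $\rho_0+\rho$. Apart from its endpoints, each factor lies in an open \emph{tile}. For $U,V,B$ this is a triangle based on an edge of the polygon above, and for $S,Q$ it is a cone based at a vertex.

Consider a vertex between edges of directions $\zeta^k$ and $\zeta^{k'}$. The tiles there follow one another clockwise, with common sides, and their angles add up to
\[
(\pi-5\delta)+(5+k'-k)\delta=\pi+(k'-k)\delta<2\pi.
\]
They therefore fill the angle above the polygon without overlap. Since the polygon is simple, the tiles become pairwise disjoint once each is cut down to a small neighbourhood of its base. At the five endpoints of $\hat V,\hat A_0,\hat A_1,\hat U$, the relevant bounding line in (C3) runs along a side of a tile. Everywhere else the polygon lies in the open sets of (C3). So the truncated tiles of each of these four paths, and the sides between them, lie in the required open set. For small $\epsilon$ every factor lies in its truncated tile, which proves (C3).
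\end{proof}

\section{Wild chains}

In this section $\alpha$ is cyclic, and we obtain wild chains as limits of iterated twists. We use a Baire argument in the closure of a set of explicit examples, in the spirit of Fathi and Herman \cite{FH}.

Let $\mathcal G$ be the set of irrational numbers $[q_0;q_1,\dots]$ such that every positive integer equals $q_r$ for infinitely many odd $r$. It is residual, and it has full measure because the Gauss map is mixing. Let $\Gamma_c$ be the countable group of M\"obius maps generated by $PGL_2(\Z)$ and $x\mapsto x+c$. Then
\[
\mathcal G_c=\{x: g(x)\in\mathcal G\text{ for all }g\in\Gamma_c\}
\]
is residual, has full measure and is $\Gamma_c$-invariant. Euclid steps and twists change the ratio $a/b$ by elements of $\Gamma_c$.

Let $\mathcal D(a,b)$ be the set of chains of size $(a,b)$ obtained from a flat chain by finitely many Euclid steps and twists, with at least one twist. These chains are polygonal and have unit speed. To compare chains, flat or not, we rescale time so that $|B|=1$ and regard them as points $(B,|U|,|V|,h)$ of the complete space $C([0,1],\C)\times\R^3$. The \emph{length} of a chain is that of $B$. Put $\epsilon_0=(n^2-c)/(K+2)>0$.

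\begin{lemma}\label{approx}
If $a/b\in\mathcal G_c$, then the flat chain of size $(a,b)$ is the limit of a sequence in $\mathcal D(a,b)$ whose lengths tend to $w(a+b)$, for some $w\ge1+\epsilon_0$.
\end{lemma}

\begin{proof}
By \eqref{pairs}, for infinitely many $k$ we have $(a_k,b_k)=\ell(\xi+1,\xi)$ with $K<\xi<K+1$. For such $k$ take the twisted flat chain of Corollary \ref{polygon}. Euclid steps turn it into unit speed chains $(V_j,A,U_j)$ of sizes $(a_j,b_j)$, $0\le j\le k$; we suppress their dependence on $k$. Both $|A|=n^2\ell$ and the radius $\kappa\ell$ tend to $0$ as $k\to\infty$. Put $v_j=(|U_jA|,|V_jA|)$. By \eqref{twistdef},
\[
v_k=(a_k,b_k)+(n^2-c)\ell\,(1,1).
\]
So each entry of $v_k$ is between $1+\epsilon_0$ and $1+n^2$ times the corresponding entry of $(a_k,b_k)$.

A Euclid step replaces one of the words $UA$, $VA$ by $(VA)(UA)$. Hence the same non-negative unimodular matrix $N_j$ maps $v_j$ to $v_0$ and $(a_j,b_j)$ to $(a,b)$. In particular, the bounds above also hold for $v_0$ and $(a,b)$. The cones $N_k\R_+^2$ correspond to the Farey intervals around $a/b$, so they shrink to the ray through $(a,b)$. Along a subsequence we thus have $v_0\to w(a,b)$ with $w\ge1+\epsilon_0$. Then $v_j\to w(a_j,b_j)$ for each fixed $j$.

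Fix $j$ and let $B=V_0AU_0$. The word $BA$ is a product of factors $U_jA$ and $V_jA$, in an order that does not depend on $k$. Each factor has displacement $a_j$ or $b_j$, and its duration tends to $w$ times that number. As the speed is $1$,
\[
\limsup_{k\to\infty}\ \sup_{0\le u\le|B|}|B(u)-(u/w-b)|\le(w+1)(a_j+b_j).
\]
Letting $j\to\infty$ completes the proof.
\end{proof}

\begin{theorem}\label{wild}
If $a/b\in\mathcal G_c$, then every neighbourhood of the flat chain of size $(a,b)$ contains wild chains of that size with uncountably many different radii.
\end{theorem}

\begin{proof}
Let $Z$ be the closure of $\mathcal D=\mathcal D(a,b)$. It is complete, and by Lemma \ref{approx} it contains the flat chain. By continuity, all points of $Z$ satisfy (C1), with $\rho\ge0$, and (C2).

The chains form a $G_\delta$ subset of $Z$. Indeed, positivity of $\rho$, $|U|$, $|V|$, $h$ and the inclusion $A\subset\Delta[-b,a]$ are open conditions. Injectivity says that $\min_{|u-u'|\ge1/k}|B(u)-B(u')|>0$ for all $k$. Each remaining inclusion says that, for all $k\ge3$, the compact part of a factor between the fractions $1/k$ and $1-1/k$ of its duration lies in a given open set. This $G_\delta$ set contains $\mathcal D$, so it is residual.

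Let $\omega\in\mathcal D$. Write $\omega=\Sigma(\omega_0)$, where $\Sigma$ is a composition of Euclid steps and twists and $\omega_0$ is flat of size $(a',b')$. Then $a'/b'\in\mathcal G_c$. Take $\omega_k\to\omega_0$ as in Lemma \ref{approx}. The map $\Sigma$ concatenates isometric copies of the factors according to fixed words, so it is continuous and commutes with rescaling of time. Thus $\Sigma(\omega_k)\in\mathcal D$ and $\Sigma(\omega_k)\to\omega$. We draw three conclusions.

First, give $\omega_k$ the same total duration as $\omega_0$. Its speed is then a constant $w_k\to w$. The chain $\Sigma(\omega_k)$ has the same speed, and its duration tends to that of $\omega$. So its length tends to $w\ge1+\epsilon_0$ times the length of $\omega$. Repeating this, we see that the elements of $\mathcal D$ longer than any given bound are dense in $Z$. They have constant speed. Hence, for each interval $J\subset[0,1]$ with distinct rational endpoints and each $N$, the set where $B|_J$ has length greater than $N$ is dense. It is open, since length is lower semicontinuous.

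Second, let $L$ be a non-zero integer linear form in the duration vector. Since $\Sigma$ acts on duration vectors by an invertible integer matrix, $L\circ\Sigma=k_1|U|+k_2|V|+k_3h$ is also such a form. If $L(\omega)=0$, then $k_1a'+k_2b'=0$, so $k_1=k_2=0$ and $k_3\neq0$. As $h>0$ for $\omega_k$, we get $L(\Sigma(\omega_k))\ne0$. So the open set $\{L\neq0\}$ is dense in $Z$. Together with the previous paragraphs, this shows that wild chains are residual in $Z$.

Third, $\Sigma$ adds a constant to the radius, so $\Sigma(\omega_k)$ has larger radius than $\omega$. The level sets of the radius are therefore closed and nowhere dense in $Z$. By Baire's theorem, countably many of them cannot cover the wild chains in a non-empty open subset of $Z$.
\end{proof}

Note that Euclid steps and the substitution of Theorem \ref{gold} map wild chains to wild chains. They build the new path from copies of subarcs of the old one, and they act on duration vectors by invertible integer matrices.

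\section{Proof of Theorem \ref{A}}

We mark the objects associated with $(\tilde\lambda,\tilde\eta)$ by a tilde. Since $E(sz)=sE(z)$, Lemma \ref{return} shows that the conjugacy in i) is equivalent to
\begin{equation}\label{psi}
\tilde\psi(sJ)=s\psi(J)\quad\text{for all sufficiently short }J .
\end{equation}
Assume \eqref{psi}. The values of $\tilde\psi$ lie in $\tilde X$, so Lemma \ref{generate} gives $sM_\lambda\subseteq M_{\tilde\lambda}$, and then $sX\subseteq\tilde X$. By symmetry $sX=\tilde X$. This equality is equivalent to \eqref{criterion} with $GL_2(\Z)$ in place of $SL_2(\Z)$. It remains to show that, when it holds, \eqref{psi} is equivalent to $\det g=1$.

The map $(x,t(x))\mapsto(sx,\tilde t(sx))$ from $\Lambda$ onto $\tilde\Lambda$ extends to an affine map of the plane. Hence there are real constants with
\begin{equation}\label{time}
\tilde t(sx)=c_0\,t(x)+c_1x+c_2\qquad(x\in X).
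\end{equation}
Computing the determinant in the lattice bases of Section 2 gives
\[
sc_0=\frac{1+\tilde\lambda}{1+\lambda}\,\det g .
\]

Suppose $\det g=1$, so that $c_0>0$. By \eqref{time} and Lemma \ref{terms}, a small non-zero $x\in X$ is a term of $(x_k)$ exactly when $sx$ is a term of $(\tilde x_k)$. Zero is a term of neither sequence. If $x,x'$ are small terms and $t(x)>t(x')$, then
\[
\tilde t(sx)-\tilde t(sx')\ge c_0-|c_1|\,|x-x'|>0 .
\]
So for short $J$, multiplication by $s$ maps the terms in $J$ onto the terms in $sJ$ and preserves their order of appearance. This is \eqref{psi}. If $\det g=-1$, then $\tilde t(s\psi(J))<0$ for short $J$. Thus $s\psi(J)$ is not a term of $(\tilde x_k)$, and \eqref{psi} fails. This proves i).

For ii), take $(\tilde\lambda,\tilde\eta)=(\lambda,\eta)$. If \eqref{criterion} holds with a positive $s\ne1$, then $g$ is not scalar and has the eigenvector $(\lambda,1)$. So $\lambda$ is quadratic, $s\in\Q(\lambda)$, and $\eta\in(s-1)^{-1}M_\lambda\subset\Q(\lambda)$.

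Conversely, let $\lambda$ be quadratic and $\eta\in N^{-1}M_\lambda$ for an integer $N\ge1$. The determinant of multiplication by $s$ on $\Q(\lambda)$ is the norm of $s$, so \eqref{criterion} becomes the condition stated in ii). By Dirichlet's unit theorem for the order $\{s:sM_\lambda\subseteq M_\lambda\}$, the positive $s$ of norm $1$ with $sM_\lambda=M_\lambda$ form an infinite cyclic group. This group acts on the finite set $N^{-1}M_\lambda/M_\lambda$. The scaling factors form the stabilizer of the class of $\eta$, which has finite index and so is infinite cyclic. \qed

\section{Proof of Theorems \ref{B} and \ref{C}}

We first pass from small chains to statements about $R$.

\begin{lemma}\label{transfer}
Let $(\lambda,\eta)$ be non-degenerate with $\eta\in M_\lambda$, and let $(a_k,b_k)$ be the Euclid sequence of $(\lambda,1)$.

i) If for infinitely many $k$ there is a polygonal chain of size $(a_k,b_k)$, then $R$ is layered.

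ii) If for infinitely many $k$ there are wild chains of size $(a_k,b_k)$ with uncountably many radii, then every neighbourhood of the origin contains uncountably many wild invariant arcs.
\end{lemma}

\begin{proof}
Suppose first that $\eta=1-\lambda$. By Lemma \ref{euclid}, each given chain produces one of size $(\lambda,1)$, with $A\subset\Delta[-b_k,a_k]$ and with $B$ no higher than that triangle. These triangles shrink to the origin. Lemma \ref{dynamics} now gives ii), since arcs of different radii are different.

For i), choose polygonal chains of size $(\lambda,1)$ whose paths $B_1,B_2,\dots$ satisfy $\max\Im B_{j+1}<\min\Im B_j\to0$. The regions $\Omega_j$ of Lemma \ref{dynamics} are nested, and $F$ is a bijection of each. So $\Omega_j\setminus\Omega_{j+1}$ is $F$-invariant, and its points have heights between $\min\Im B_{j+1}$ and $\max\Im B_j$. Intersecting with $P_c$ gives the layers.

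For any other $\eta$ in the statement, Theorem \ref{A} with $s=1$ shows that $R_{\lambda,\eta}=R_{\lambda,1-\lambda}$ near the origin. So the arcs and layers close to the origin remain invariant. By the proof of Lemma \ref{return}, the $F$-iterates between $z$ and $R(z)$ have the form $E(z)+x_k$. They have the same height as $R(z)$, and $(x_k)$ is bounded. This gives the bounds on $F$-orbits.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

We start with density. By the theorems of Keane \cite{Ke}, Masur \cite{Ma} and Veech \cite{Ve}, for irreducible $\tau$ and almost every $\alpha$ the map $f_{\alpha,\tau}$ is minimal and uniquely ergodic. Fix such an $\alpha\in\mathbb A$ and an equidistributed orbit $u_0,u_1,\dots$. For infinitely many $n$, the point $u_n$ is closer to $u_0$ than $u_1,\dots,u_{n-1}$ are. For these $n$, the tuples $(u_1,\dots,u_{n-1},u_n)$ and $(u_1,\dots,u_{n-1},u_0)$ are ordered in the same way.

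Let $n_j$ be the number of the points $u_0,\dots,u_{n-1}$ in the $j$-th interval. The cycle $u_0\mapsto u_1\mapsto\dots\mapsto u_{n-1}\mapsto u_0$ then rearranges consecutive blocks of sizes $n_1,\dots,n_d$ according to $\tau$, keeping the order within each block. So $\frac{|\alpha|}{n}(n_1,\dots,n_d)$ is cyclic for large such $n$, and these vectors tend to $\alpha$.

Now let $\alpha$ be cyclic. Take $K$ as in Section 4 and $\mathcal L=\mathcal G_c\cap\R_+$. Part i) follows from \eqref{pairs}, Corollary \ref{polygon} and Lemma \ref{transfer}. If $\lambda\in\mathcal L$, then its partial quotients are unbounded, so i) applies. Moreover, every ratio $a_k/b_k$ in the Euclid sequence of $(\lambda,1)$ lies in $\mathcal G_c$. Part ii) follows from Theorem \ref{wild} and Lemma \ref{transfer}. \qed

\subsection{Proof of Theorem \ref{C}}

We have $\xi_r=1/\Phi$ for large $r$. By \eqref{pairs}, the Euclid sequence of $(\lambda,1)$ contains infinitely many pairs $(\hat a,\hat b)$ with $\hat a-\hat b=\Phi\hat b$. In Theorem \ref{gold}, using $2\Phi-1=\Phi^3$ and $1-\Phi=\Phi^2$, this relation is equivalent to
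\[
\frac ba=r(y):=\frac1{y-\Phi^{-1}}-y .
\]
For $0<\delta<\pi/7$ we have $\Phi^{-1}<y<2$. On this interval $r$ decreases to $r(2)=\Phi$, so it is positive. Each of these pairs is therefore the size of the polygonal chain obtained by \eqref{golddef} from a flat chain. By Lemma \ref{transfer}, $R$ is layered.

For the cyclic vector $(4\delta,\delta)$ we have $n=5$ and $c=c(y)=(y^2+y-1)^2$. We claim that $r(y)\in\mathcal G_{c(y)}$ for almost every $y$. A word in the generators of $\Gamma_c$ defines a M\"obius map $g_c$ whose matrix has determinant $\pm1$ and entries polynomial in $c$. Suppose the rational function $y\mapsto g_{c(y)}(r(y))$ were constant. Then $r(y)$ would be a rational function of $c(y)$, and its degree would be a multiple of $4$. But $r$ has degree $2$. So the function is not constant, and the preimage of the complement of $\mathcal G$ under it has measure zero. There are countably many words, so the claim follows.

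For such $y$ we also have $a/b\in\mathcal G_{c(y)}$. Theorem \ref{wild} gives wild chains of size $(a,b)$ for $(4\delta,\delta)$, with uncountably many radii and with $\max\Im B$ as small as we wish. Theorem \ref{gold} turns them into wild chains of size $(\hat a,\hat b)$ for $(\delta,2\delta)$, again with uncountably many radii. Lemma \ref{transfer} completes the proof. \qed

\end{document}
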